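# Surjective antipodes that do not come from bijective ones: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over any field we give an explicit Hopf algebra with surjective antipode that receives no non-trivial morphism from a Hopf algebra with bijective antipode. The existence of such algebras is the main result of Chirvasitu's *Prescribed duality dynamics in comodule categories*. Our proof uses one rewriting rule and the tensor rank of $\Delta(h)$, and no comodule theory. It also repairs the original example, which collapses. The companion theorem of that paper, on prescribed subcomodule lattices, is false as stated. We prove a necessary and sufficient replacement for distributive lattices.

## 1. Introduction

We work over an arbitrary field $\Bbbk$. A morphism of Hopf algebras is *trivial* if it is $a\mapsto\varepsilon(a)1$.

### Previous work

Takeuchi [T] constructed Hopf algebras with non-bijective antipode, and Nichols [N] found bases for them. Schauenburg [S] showed that a Hopf algebra with injective antipode embeds in one with bijective antipode. He also gave a Hopf algebra with surjective, non-injective antipode. His example is by construction a quotient of one with bijective antipode, and [C1, Question 3] raised the problem of which Hopf algebras are such quotients. The following is Theorem B of Chirvasitu [C4].

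**Theorem 1.** *There is a Hopf algebra $H$ with surjective, non-injective antipode such that every morphism to $H$ from a Hopf algebra with bijective antipode is trivial.*

The only earlier argument I know is that of [C4]. It builds free Hopf algebras on chains of coalgebras and finds bases using four families of reductions. It then attaches a sequence of integers to each simple subcoalgebra, extends scalars to bound the dimensions of simple subcoalgebras, and follows simple subquotients through iterated right duals.

### What is new

**A shorter proof.** We use one invariant of a single element $h$, the tensor rank of $\Delta(h)$. A bijective antipode preserves this rank. In our $H$, a non-scalar element cannot have preimages of bounded rank under all powers of the antipode. Simple subcoalgebras, comodules, duals, scalar extension and adjoint functors are therefore not needed.

A reflection of the indices also puts all the reductions into one form, whose overlaps are resolved by the identity $(AB-1)A=A(BA-1)$. Sections 2–4 contain the whole proof. The only result quoted there is Bergman's Diamond Lemma.

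**A working example.** The algebra offered for Theorem 1 in [C4, Example 1.21] in fact has bijective antipode (Section 5.1). We replace its block diagonal matrices by infinite block triangular ones.

**A correct lattice theorem.** Theorem A of [C4] fails already in dimension 4. Theorem 2 below supplies the missing condition for distributive lattices. Its proof needs only one $4\times4$ instance of our construction. Theorem 1 does not depend on it.

Several ideas are borrowed. Letting block sizes grow as one moves backwards along the antipode is the idea of [C4]. The use of the Diamond Lemma follows [N, S], and purely quadratic reductions appear in [C3]. Choosing the middle indices of a coproduct so that no reduction applies comes from [C2, Proposition 2.6].

## 2. The Hopf algebra

Fix positive even integers $n_r$ $(r\in\mathbb Z)$ with $n_{r+1}\mid n_r$. For Theorem 1 we will take $n_r=2^{\max(1,-r)}$.

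The *$r$-blocks* of $\mathbb Z$ are the intervals $\{an_r,\dots,(a+1)n_r-1\}$, $a\in\mathbb Z$. Each begins with an even number and ends with an odd one. Write
$$i\le_r j\iff\lfloor i/n_r\rfloor\le\lfloor j/n_r\rfloor,\qquad\qquad \bar i=-1-i.$$
Then $i\le_{r+1}j$ implies $i\le_r j$. The reflection $i\mapsto\bar i$ reverses each $\le_r$ and changes parity.

Let $F$ be the free algebra on *letters* $x^r_{ij}$, where $r,i,j\in\mathbb Z$ and $i\le_r j$. We call $r$, $i$ and $j$ the *level*, *row* and *column* of the letter. Put $x^r_{ij}=0$ if $i\not\le_r j$, and set
$$y^r_{ij}=x^{r+1}_{\bar j\,\bar i},\qquad X_r=(x^r_{ij}),\qquad Y_r=(y^r_{ij}).$$
Both matrices are block upper triangular for the $r$-blocks, so the entries of their products are finite sums. Define
$$\boxed{H=F\big/\big(X_rY_r=Y_rX_r=1\ \text{ for all } r\in\mathbb Z\big).}$$

Define algebra maps $\Delta,\varepsilon$ and an algebra anti-map $S$ on $F$ by
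$$\Delta x^r_{ij}=\sum_k x^r_{ik}\otimes x^r_{kj},\qquad \varepsilon(x^r_{ij})=\delta_{ij},\qquad S(x^r_{ij})=y^r_{ij}.$$
These formulas also hold for the zero entries, and $\Delta,\varepsilon$ make $F$ a bialgebra. Omitting $r$, we have $\Delta y_{ij}=\sum_k y_{kj}\otimes y_{ik}$, so
$$\Delta (XY)_{ij}=\sum_{p,q}x_{ip}y_{qj}\otimes(XY)_{pq},\qquad
\Delta (YX)_{ij}=\sum_{p,q}(YX)_{pq}\otimes y_{ip}x_{qj}.$$
Both become $\delta_{ij}\,1\otimes1$ in $H\otimes H$. Also
$$S\big((X_rY_r)_{ij}\big)=(Y_{r+1}X_{r+1})_{\bar j\,\bar i},\qquad
S\big((Y_rX_r)_{ij}\big)=(X_{r+1}Y_{r+1})_{\bar j\,\bar i}.$$
Thus $\Delta$ and $S$ descend to $H$, as does $\varepsilon$. The defining relations are the antipode axioms on the generators, so $H$ is a Hopf algebra. Its antipode is surjective, because $x^{r}_{ij}=S(x^{r-1}_{\bar j\,\bar i})$.

## 3. A basis

Let $(A,B)$ be $(X_r,Y_r)$ or $(Y_r,X_r)$, with entries $a_{ij}$ and $b_{ij}$. Call a two-letter word $a_{ik}b_{kj}$ *leading* if $k$ is the largest index with $b_{kj}\neq0$. Our rewriting rule for such a word is
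$$a_{ik}b_{kj}\ \longrightarrow\ \delta_{ij}-\sum_{p<k}a_{ip}b_{pj}.\tag{1}$$
This accounts for every non-zero entry of $AB-1$. Indeed, suppose $a_{ik}=0$ for the largest $k$ with $b_{kj}\ne0$. Then $a_{ip}=0$ for all $p\le k$. In particular $a_{ij}=0$, so $i\ne j$, and $(AB-1)_{ij}=0$ in $F$.

Explicitly, the leading words are of two types:

- **(C)** $x^r_{i,k}\,x^{r+1}_{q,\bar k}$, where $\bar k$ is the first element of the $(r+1)$-block of $q$;
- **(R)** $x^{r+1}_{\bar k,q}\,x^r_{k,j}$, where $k$ is the last element of the $r$-block of $j$.

In both, $k$ is odd. Apart from its constant term, rule (1) only replaces the columns $(k,\bar k)$ by $(p,\bar p)$ in type (C), or the rows $(\bar k,k)$ by $(\bar p,p)$ in type (R). Here $p<k$, and one of $p,\bar p$ is odd.

When its sequence of levels is understood, we write a word as $[I,J]$, where $I$ lists its rows and $J$ its columns. Such lists are compared lexicographically. The previous paragraph gives:

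$(\ast)$ *Rewriting never lengthens a word or introduces a new level. If repeated rewriting of $[I',J']$ produces a word $[I,J]$ of the same length, then the level sequences agree, $I\ge I'$ and $J\le J'$. Moreover, $I=I'$ if all entries of $I$ are even, and $J=J'$ if all entries of $J$ are even.*

Partially order the words as follows. Shorter words are smaller. For words with the same level sequence, put
$$[I,J]\le[I',J']\iff I\ge I'\ \text{ and }\ J\le J'.$$
This order is compatible with multiplication, and (1) replaces a word by smaller ones. There is no infinite descending chain: once the levels are fixed, $J-I$ decreases lexicographically, and its entries are bounded below because $j-i>-n_r$ for each letter $x^r_{ij}$.

Call a word *reduced* if it has no leading subword. We use the following case of the Diamond Lemma [B, Theorem 1.2].

> Let $W\to f_W$ be rules with distinct two-letter left sides, and let the words be ordered with the three properties just listed. Suppose that for each three-letter word $w=Wc=aW'$, with $W,W'$ left sides, the element $(W-f_W)c-a(W'-f_{W'})$ is a linear combination of elements $u(W''-f_{W''})v$, where $u,v$ are words and $uW''v<w$. Then the reduced words form a basis of the quotient algebra.

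**Lemma 1.** *The reduced words form a basis of $H$.*

*Proof.* Two leading words of type (C) cannot overlap, since the column of the shared letter would be both even and odd. The same holds for type (R), using rows. So every overlap has the form $w=a_{ik}b_{kl}a_{lj}$ for one of our pairs $(A,B)$. The $(i,j)$ entry of $(AB-1)A=A(BA-1)$ reads
$$\sum_q(AB-1)_{iq}\,a_{qj}=\sum_p a_{ip}\,(BA-1)_{pj}.$$
The terms $q=l$ and $p=k$ are the two elements to be compared. Every other non-zero term has the form $u(W''-f_{W''})v$, where $uW''v$ is a word $a_{ip}b_{pq}a_{qj}\neq w$. In such a word $q\le l$, so $b_{pl}\ne0$, so $p\le k$. Hence
$$a_{ip}b_{pq}a_{qj}\le a_{ip}b_{pl}a_{lj}\le w,$$
and the Diamond Lemma applies. ∎

In particular, every letter is non-zero in $H$, and $H\neq\Bbbk$.

Let $H_{\ge m}$ be the subalgebra generated by the letters of level at least $m$. By $(\ast)$ it is spanned by the reduced words in those letters. We therefore have
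$$S(H_{\ge m})\subseteq H_{\ge m+1},\qquad\bigcap_m H_{\ge m}=\Bbbk.\tag{2}$$

## 4. Proof of Theorem 1

For an element $h$ of a coalgebra, let $\operatorname{rk}h$ be the least number of simple tensors whose sum is $\Delta h$. This is the rank of the coefficient matrix of $\Delta h$ in any basis. Coalgebra maps and coalgebra anti-maps cannot increase it.

**Lemma 2.** *If a letter of level $r$ occurs in the expansion of $h\in H$ in reduced words, then $\operatorname{rk}h\ge n_r/2$.*

*Proof.* Among the words of $h$ containing a letter of level $r$, choose a maximal one,
$$w=[I,J]=x^{r_1}_{i_1j_1}\cdots x^{r_t}_{i_tj_t},$$
and let $c\ne0$ be its coefficient. Let $\mathcal K$ be the set of sequences $K=(k_1,\dots,k_t)$ of **even** integers such that $k_s$ lies in

- the $r_s$-block of $i_s$, if $s>1$ and $r_s=r_{s-1}+1$;
- the $r_s$-block of $j_s$, otherwise.

Then $|\mathcal K|=\prod_s(n_{r_s}/2)\ge n_r/2$. Since $i_s\le_{r_s}k_s\le_{r_s}j_s$, both $[I,K]$ and $[K,J]$ are words.

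These words are reduced. The word $[I,K]$ has no odd column, so it has no subword of type (C). Condition (R) depends on the columns only through the block of the second one, so a subword of type (R) in $[I,K]$ would give one in $w$. Symmetrically, $[K,J]$ has no odd row, and a subword of type (C) in it would give one in $w$.

Let $K,L\in\mathcal K$. We claim that the coefficient of $[I,K]\otimes[L,J]$ in $\Delta h$ is $c\,\delta_{KL}$. To compute it, expand
$$\Delta w'=\sum_M[I',M]\otimes[M,J']$$
for each word $w'=[I',J']$ of $h$, and rewrite both factors. If a term contributes, then $w'$ contains level $r$ and is at least as long as $w$. By maximality it has the same length. Now $(\ast)$ gives equal level sequences and
$$K=M=L,\qquad I\ge I',\qquad J\le J'.$$
Thus $w\le w'$, and so $w'=w$. The only contribution is the already reduced term $c\,[I,K]\otimes[K,J]$, which proves the claim.

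The coefficient matrix of $\Delta h$ therefore contains $c$ times an identity matrix of size $|\mathcal K|$. ∎

**Proof of Theorem 1.** Take $n_r=2^{\max(1,-r)}$. Let $\varphi\colon H'\to H$ be a morphism, where $H'$ has bijective antipode, and let $a\in H'$. Choose $m$ such that $n_r/2>\operatorname{rk}a$ for all $r<m$.

For every $N\ge0$, the element $\varphi(S^{-N}a)$ has rank at most $\operatorname{rk}a$. By Lemma 2 it lies in $H_{\ge m}$. Hence
$$\varphi(a)=S^N\varphi(S^{-N}a)\in H_{\ge m+N}\qquad\text{for all }N\ge0.$$
By (2), $\varphi(a)$ is a scalar, and applying $\varepsilon$ gives $\varphi(a)=\varepsilon(a)1$.

The antipode of $H$ is surjective by Section 2. It is not bijective, since the identity map of $H\ne\Bbbk$ is non-trivial. ∎

## 5. Prescribed lattices of subcomodules

Let $V$ be a vector space of finite dimension $n$, and let $d\in\mathbb Z_{\le0}\cup\{-\infty\}$. Let $(\mathcal L_r)_{r\ge d}$ be an increasing sequence of lattices of subspaces of $V$, each containing $0$ and $V$. Put $\mathcal L_\infty=\bigcup_r\mathcal L_r$.

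Call the sequence *realizable* if there are comodules $V^{r*}$ $(r\ge d)$ over some Hopf algebra $G$ such that:

- $V^{0*}$ has underlying space $V$, and $V^{(r+1)*}$ is the left dual of $V^{r*}$;
- the subcomodules of $V^{r*}$ are exactly the members of $\mathcal L_r$ for even $r$, and their annihilators for odd $r$.

Theorem A of [C4] asserts realizability whenever all minimal subquotients of $\mathcal L_\infty$ have dimension at least 2. There is a further obstruction: duality cannot create direct sum decompositions.

**Theorem 2.** *Every realizable sequence satisfies*
$$P,Q\in\mathcal L_\infty\ \text{ and }\ P\cap Q,\ P+Q\in\mathcal L_r\quad\Longrightarrow\quad P,Q\in\mathcal L_r.\tag{D}$$
*Conversely, suppose that $V$ has a basis such that each member of $\mathcal L_\infty$ is spanned by a subset of it, and that all minimal subquotients of $\mathcal L_\infty$ have dimension at least 2. Then (D) implies realizability.*

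The basis hypothesis is equivalent to distributivity of $\mathcal L_\infty$ [PP, Chapter 1, Proposition 7.1]. These are the lattices described by zero patterns in matrices, which is the setting of the basis theorem of [C4]. Flags satisfy both this hypothesis and (D), so Theorem A of [C4] does hold for flags.

We first translate into matrices. Fix a basis of $V$ and its dual basis. Let $u_r\in M_n(G)$ be the coefficient matrix of $V^{r*}$ for even $r$, and the transpose of that matrix for odd $r$. Duality means $u_{r+1}=S(u_r)$ entrywise, so
$$u_{r+1}=u_r^{-1}\quad(r\text{ even}),\qquad u_{r+1}^{\,t}=(u_r^{\,t})^{-1}\quad(r\text{ odd}).\tag{3}$$
The set $\mathcal A_r=\{f(u_r):f\in G^*\}$ is a unital subalgebra of $M_n(\Bbbk)$. The condition on subcomodules says that $\mathcal L_r$ is the lattice of $\mathcal A_r$-invariant subspaces.

### 5.1. Necessity and its consequences

Over any ring, the inverse of an invertible block diagonal matrix is block diagonal, because it commutes with the same block projections.

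Let $P,Q\in\mathcal L_s$ with $s\ge r$, and suppose $P\cap Q,\ P+Q\in\mathcal L_r$. Use a basis adapted to $P$ and $Q$. The matrices $u_r,\dots,u_s$ are block triangular for the flag $P\cap Q\subseteq P+Q\subseteq V$, so their middle diagonal blocks also satisfy (3). The middle block of $u_s$ is block diagonal for
$$(P+Q)/(P\cap Q)=P/(P\cap Q)\oplus Q/(P\cap Q).$$
By descending induction, so is the middle block of $u_r$. Hence $P,Q\in\mathcal L_r$, which proves (D). ∎

This obstruction reflects the fact that the antipode is a monomorphism of coalgebras [C1, Section 2].

*A counterexample to [C4, Theorem A].* Take $V=P\oplus Q$ with $\dim P=\dim Q=2$. Put $\mathcal L_0=\{0,V\}$ and $\mathcal L_r=\{0,P,Q,V\}$ for $r\ge1$. All minimal subquotients of $\mathcal L_\infty$ have dimension 2, but (D) fails.

*The collapse of [C4, Example 1.21].* There the generators of level $r\ge-1$ form $2\times2$ matrices. Those of level $r<-1$ form matrices of size $2^{-r}$, and the antipode sends each to a direct sum of two transposed matrices of level $r+1$. Each matrix is the inverse of its image. By descending induction, only the $2\times2$ diagonal blocks survive at every level. What remains is the free Hopf algebra with *bijective* antipode on a sum of $2\times2$ matrix coalgebras.

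*The basis hypothesis cannot simply be dropped.* Let $|\Bbbk|>2$, $\dim W=2$ and $V=W\oplus W$. Consider the constant sequence of lattices consisting of $0$, $V$, the two summands and the diagonal. It satisfies (D). It is not realizable, because an operator preserving these subspaces preserves the graph of every scalar.

### 5.2. Sufficiency

If $d$ is finite, put $\mathcal L_r=\mathcal L_d$ for $r<d$. Let $e_1,\dots,e_n$ be the given basis. For $r\le\infty$, write $i\preceq_r j$ if every member of $\mathcal L_r$ containing $e_j$ contains $e_i$. These preorders shrink as $r$ grows.

The smallest member of $\mathcal L_r$ containing $e_j$ is spanned by the $e_i$ with $i\preceq_r j$. Thus the members of $\mathcal L_r$ correspond exactly to the down-sets of $\preceq_r$. By the dimension hypothesis, each $i$ has a *partner* $i'\neq i$ with $i\preceq_\infty i'\preceq_\infty i$.

Call a sequence $(u_r)_{r\in\mathbb Z}$ of $n\times n$ matrices over an algebra a *solution* if it satisfies (3) and $(u_r)_{ij}=0$ whenever $i\not\preceq_r j$. Let $G$ be the algebra generated by a universal solution.

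The computation of Section 2 makes $G$ a Hopf algebra with $S(u_r)=u_{r+1}$. To apply it, take $\bar i=i$, and take $X_r$ to be $u_r$ for even $r$ and $u_r^t$ for odd $r$. This gives comodules $V^{r*}$, each the dual of the preceding one.

Fix $m$. By universality, $\mathcal A_m$ contains $f(u_m)$ for every solution over every algebra $R$ and every $f\in R^*$. Write $E_{ij}$ for the matrix units.

**(a) If $i\preceq_\infty j$, then $E_{ij}\in\mathcal A_m$.**

For $i\ne j$, use the scalar solution $u_r=1+(-1)^rE_{ij}$. For $i=j$, use $E_{ii}=E_{ii'}E_{i'i}$.

**(b) If $i\preceq_\infty j$ and $j\preceq_m i$, then $E_{ji}\in\mathcal A_m$.**

By (a) we may assume $j\not\preceq_\infty i$, so that $i,i',j,j'$ are distinct. Form the algebra $H$ of Section 2 with $n_r=4$ for $r\le m$ and $n_r=2$ for $r>m$. Let $v_r$ be the submatrix on the indices $0,1,2,3$ of $X_r$ for even $r$, and of $Y_{r-1}$ for odd $r$. This is essentially Schauenburg's example [S, §3].

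The $v_r$ satisfy (3). For even $r$, this is the diagonal block of $X_rY_r=Y_rX_r=1$ on the indices $0,\dots,3$. For odd $r$, it is the diagonal block on $\bar0,\dots,\bar3$. By Lemma 1, $(v_r)_{pq}\neq0$ exactly when $p\le_r q$.

Place $v_r$ in the rows and columns $i,i',j,j'$, in that order, and extend by the identity. This is a solution: for $r\le m$ the four indices are $\preceq_r$-equivalent, and for $r>m$ all non-zero entries are permitted by $\preceq_\infty$. The $(j,i)$ entry of its $m$-th matrix is non-zero. So some $b\in\mathcal A_m$ has $b_{ji}\neq0$, and $b_{ji}E_{ji}=E_{jj}bE_{ii}\in\mathcal A_m$.

**(c) The $\mathcal A_m$-invariant subspaces are exactly the members of $\mathcal L_m$.**

Members of $\mathcal L_m$ are invariant by the zero pattern of $u_m$. Conversely, $\mathcal A_m$ contains every $E_{ii}$, so an invariant subspace is spanned by $\{e_p:p\in Z\}$ for some set $Z$.

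Suppose $Z$ is not a $\preceq_m$-down-set. Choose $i\notin Z$ and $j\in Z$ with $i\preceq_m j$ so that
$$T=\{p: i\preceq_m p\preceq_m j\}$$
is as small as possible.

No $p\in T\cap Z$ is $\preceq_\infty$-comparable with any $q\in T\setminus Z$. Indeed, if $q\preceq_\infty p$, then $E_{qp}\in\mathcal A_m$ by (a). Suppose instead that $p\preceq_\infty q$. By minimality the $\preceq_m$-interval from $i$ to $p$ is all of $T$, so $q\preceq_m p$, and $E_{qp}\in\mathcal A_m$ by (b). Either case contradicts invariance, since $E_{qp}e_p=e_q$.

Put $U=\{p:p\preceq_m j\}\setminus T$. Both $U$ and $U\cup T$ are $\preceq_m$-down-sets. By the incomparability just proved,
$$U\cup(T\cap Z)\qquad\text{and}\qquad U\cup(T\setminus Z)$$
are $\preceq_\infty$-down-sets. Their intersection is $U$ and their union is $U\cup T$, so by (D) they are $\preceq_m$-down-sets. But the first contains $j$ and not $i$. This contradiction proves (c), and with it Theorem 2. ∎
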